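\documentclass[leqno]{amsart}
\usepackage{amssymb}
\def\A{\mathfrak{A}}
\def\Z{\mathbb{Z}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lm]{Remark}

\begin{document}
\title{Derived imbedding and cohomology of Lie triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Quillen cohomology of a Lie triple system, in all degrees and over any field, through the Chevalley--Eilenberg complex of any $\Z_2$-graded Lie algebra having the system as its odd part. We identify the homotopy category of Lie triple systems with a homotopy category of graded Lie algebras. As applications we show that the total homology of a finite-dimensional system has dimension $0$, $1$ or $\infty$, and we compute the cohomology of the tangent systems of all semisimple symmetric spaces.
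\end{abstract}

\maketitle

\section{Preliminaries.}
This paper reduces the homological algebra of Lie triple systems to that of Lie algebras.

Lie triple systems are the tangent objects of symmetric spaces~\cite{Lo}. By a theorem of N.\,Jacobson~\cite{J}, each such system $T$ is the odd part $L^-$ of a $\Z_2$-graded Lie algebra $L=L^+\oplus L^-$, and among these algebras there is a universal one, $\A(T)$. O.\,N.\,Smirnov~\cite{S} proved that $\A$ is an equivalence onto the category of graded Lie algebras that are generated by their odd part and have no even second cohomology.

One would like to use this imbedding to compute the cohomology of $T$. B.\,Harris~\cite{H} defined that cohomology to be the even part of the cohomology of $\A(T)$ and studied it in degrees at most two; see also~\cite{HP}. K.\,Yamaguti~\cite{Y} introduced a complex written in terms of the triple product, which is the basis of recent work such as~\cite{XST}. Both theories describe derivations and extensions. In higher degrees neither agrees with the derived functors of derivations (Remark~\ref{other}). These derived functors are the Quillen cohomology groups $D^n(T,V)$; the corresponding homology groups with trivial coefficients are denoted by $D_n(T)$.

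The closest earlier result on Quillen cohomology is due to V.\,Dotsenko, M.\,Markl and E.\,Remm~\cite{DMR}. They proved that in characteristic zero the operad of Lie triple systems is Koszul, and they found its dual. Together with the general theory of~\cite{M}, this provides a complex for $D^n(T,V)$ built from the dual operad. To our knowledge, the higher groups have not been expressed in terms of Lie algebra cohomology, nor computed for simple systems.

Our main result gives such an expression. The even part $C(L)^+$ of the Chevalley--Eilenberg chain complex is a coalgebra, and for a graded module $M$ the complex $C(L,M)$ is a comodule over it. Let $K(L,M)$ be the cobar complex of this comodule and let $K^*(L,M)$ be its cochain version (see Section~\ref{defK}).

\begin{theorema}
Let $T$ be a Lie triple system over a field $k$, let $L$ be any $\Z_2$-graded Lie algebra with $L^-=T$, and let $M$ be a graded $L$-module.
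\begin{itemize}
\item[(i)] $D_n(T)\cong H_{n+1}(K(L,k))$ for $n\ge0$, and $D^n(T,M^-)\cong H^{n+1}(K^*(L,M))^+$ for $n\ge1$.
\item[(ii)] Assume that $L$ and $M$ are finite-dimensional and that $T$ generates $L$. Let $A=C^*(L)$ be the cochain algebra of $L$. Then, for the same values of $n$,
$$
D_n(T)^*\cong\Tor^{n+1}_{A^+}(k,A^-),\qquad D^n(T,M^-)\cong\Tor^{n+1}_{A^+}(k,C^*(L,M)^+).
$$
\end{itemize}
\end{theorema}

Here $\Tor^{n}$ is the part of total cohomological degree $n$ of the differential $\Tor$. For $L=\A(T)$ every $T$-module has the form $M^-$, so the theorem covers all coefficients.

Section~\ref{sn2} collects the definitions. In Section~\ref{sn3} we prove part~(i) of Theorem~A. The main observation is that the homology of $K(L,M)$ is unchanged by any homomorphism of Lie algebras that is bijective on odd parts, and that this remains true up to homotopy.

In Section~\ref{sn4} we show that Smirnov's condition on the second cohomology is the first of a sequence of conditions which characterize Lie triple systems up to homotopy.

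\begin{theoremb}
Over any field, the homotopy category of simplicial Lie triple systems is equivalent to the full subcategory of the homotopy category of simplicial $\Z_2$-graded Lie algebras formed by the algebras $L$ such that
\begin{itemize}
\item[(i)] $\pi_0L$ is generated by its odd part and
\item[(ii)] $H_n(L)^+=0$ for all $n\ge2$.
\end{itemize}
\end{theoremb}

Section~\ref{sn5} deals with finite-dimensional systems. There we finish the proof of Theorem~A and deduce the following alternative. It shows that, unlike finite-dimensional Lie algebras, finite-dimensional triple systems have bounded homology only in very special cases.

\begin{theoremc}
Let $T$ be a finite-dimensional Lie triple system over any field. Then $\bigoplus_nD_n(T)$ has dimension $0$, $1$ or $\infty$. Put $H=H^*(\A(T))$. The dimension is $0$ if and only if $H^-=0$. It is $1$ if and only if $H^-$ is a free $H^+$-module of rank one, and in that case $\dim T$ is odd.
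\end{theoremc}

In Section~\ref{sn6} we extend the Whitehead lemmas for triple systems to all degrees. For a $T$-module $V$, let $V^T$ be the set of $v\in V$ such that every triple product involving $v$ is zero.

\begin{theoremd}
Let $T$ be a finite-dimensional semisimple Lie triple system in characteristic zero and let $L=\A(T)$. Put $r=\rank L-\rank L^+$, and let $m_1,\dots,m_r$ be the degrees of the primitive generators of $H^*(L)$ that lie in $H^*(L)^-$.
\begin{itemize}
\item[(i)] The homology of $T$ is given by
\begin{equation}\label{tan}
\sum_{n\ge0}\dim D_n(T)\,t^{\,n+1/2}=\tan\Big(\sum_{i=1}^r\arctan t^{\,m_i-1/2}\Big).
\end{equation}
\item[(ii)] $D^n(T,V)\cong\Hom(D_n(T),V^T)$ for every finite-dimensional module $V$ and every $n\ge1$. All these groups vanish if and only if $\rank L=\rank L^+$.
\item[(iii)] Suppose that $L$ is the Lie algebra of a compact simply connected group $G$, graded by an involution $\sigma$ of $G$. Then $D_n(T)$ is the real homology in degree $n+1$ of the homotopy fibre of the map from $G$ to the orbit space $G/\langle\sigma\rangle$.
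\end{itemize}
\end{theoremd}

The base field $k$ is arbitrary unless stated otherwise; characteristics $2$ and $3$ are allowed. We write $X=X^+\oplus X^-$ for the $\Z_2$-grading of any space obtained from graded Lie algebras and their modules, and call $X^+$ and $X^-$ its even and odd parts. This grading is independent of the homological degree and does not affect signs.

\section{Lie triple systems and their cohomology}\label{sn2}

We fix notation and state the facts that we take from~\cite{S}, \cite{Q} and~\cite{D}.

\subsection{The universal imbedding}
The odd part of a graded Lie algebra is a Lie triple system under $[a,b,c]=[[a,b],c]$. The functor $L\mapsto L^-$ has a left adjoint $\A$. One has $\A(T)^-=T$, and $\A(T)^+=[T,T]$ is a quotient of $\Lambda^2T$; see~\cite[Sections 3 and 4.1]{S}. By adjointness, if $P$ is the free Lie triple system on a vector space $W$, then $\A(P)$ is the free Lie algebra on $W$, graded so that $W$ is odd.

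\subsection{Modules}
A {\it $T$-module} is a space $V$ with a triple system structure on $T\oplus V$ for which $T$ is a subsystem, $V$ is an ideal, and every product with two arguments in $V$ is zero. If $L^-=T$ and $M$ is a graded $L$-module, then $M^-$ is a $T$-module, since $(L\ltimes M)^-=T\oplus M^-$.

\begin{lm}\label{mod}
Every $T$-module $V$ is the odd part of a graded $\A(T)$-module $M$. If $T$ and $V$ are finite-dimensional, then $M$ can be chosen finite-dimensional.
\end{lm}

\begin{proof}
The subspace $M=[T,V]\oplus V$ of $\A(T\oplus V)$ is stable under the adjoint action of $T$, hence under that of $\A(T)$. It has the required properties.
\end{proof}

Given a homomorphism $\varepsilon:P\to T$, a {\it derivation} $\delta:P\to V$ is a linear map such that $(\varepsilon,\delta):P\to T\oplus V$ is a homomorphism. The universal property of $\A(P)$, applied to $L\ltimes M$, gives
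\begin{equation}\label{der}
\Der(P,M^-)=\Der(\A(P),M)^+ .
\end{equation}

\subsection{Simplicial resolutions}
Simplicial Lie triple systems and simplicial graded Lie algebras form model categories, with weak equivalences and fibrations determined by the underlying simplicial vector spaces~\cite[II.4]{Q}. Every object is fibrant, and every object has a cofibrant replacement that is free in each degree. We call such a replacement a {\it resolution}. For a resolution $P\to T$ of an ordinary system one defines
$$
D^n(T,V)=H^n(\Der(P,V)),\qquad D_n(T)=\pi_n(P/[P,P,P]).
$$
Thus $D^0(T,V)=\Der(T,V)$, the group $D^1(T,V)$ classifies extensions of $T$ by $V$, and $D_0(T)=T/[T,T,T]$.

Over a field, a weak equivalence of simplicial vector spaces is a homotopy equivalence. It follows that a functor $\Phi$ on vector spaces, applied degreewise, preserves weak equivalences~\cite{D}. It also follows that if $\Phi(0)=0$ and $\pi_iN=0$ for $i<r$, then $\pi_i\Phi(N)=0$ for $i<r$, because $N$ is homotopy equivalent to a simplicial space that is zero in degrees below $r$.

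When a functor with values in complexes is applied to a simplicial object, we pass to the total complex without changing notation.

\section{A complex attached to a graded Lie algebra}\label{sn3}

The purpose of this section is to prove Theorem~A(i).

\subsection{Cobar complexes}
Let $E=k\oplus\bar E$ be a coaugmented differential graded (dg) coalgebra with $\bar E$ in positive degrees. Let $N$ be a left dg comodule in non-negative degrees. The {\it cobar complex} is
$$
\Omega(E,N)=\bigoplus_{j\ge0}(s^{-1}\bar E)^{\otimes j}\otimes N,
$$
where $s^{-1}$ lowers the degree by one. Its differential has two parts. The {\it internal} part comes from the differentials of $E$ and $N$. The {\it splitting} part comes from the reduced coproduct and coaction, and raises $j$ by one. We use the signs of~\cite{HMS}. The complex $\Omega(E,N)$ is a left dg module over the dg algebra $\Omega E=\Omega(E,k)$.

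\begin{lm}\label{weight}
Let $(E,N)\to(E',N')$ be a morphism that is a quasi-isomorphism on both terms. Assume that all the data carry an additional non-negative grading, called weight, in which $\bar E$ and $\bar E'$ are positive. Then $\Omega(E,N)\to\Omega(E',N')$ is a quasi-isomorphism.
\end{lm}

\begin{proof}
In each weight the filtration by $j$ is finite. On its quotients only the internal differential remains, and the K\"unneth formula applies.
\end{proof}

\subsection{Construction of $K(L,M)$}\label{defK}
Let $L$ be a graded Lie algebra and $M$ a graded $L$-module. The Chevalley--Eilenberg complex $C(L)=\Lambda L$ is a dg coalgebra, and $C(L,M)=\Lambda L\otimes M$ is a dg comodule over it. The odd part $C(L)^-$ is a subcomplex and a coideal. We regard $C(L)^+$ as the quotient coalgebra $C(L)/C(L)^-$ and set
$$
K(L,M)=\Omega\big(C(L)^+,C(L,M)\big).
$$
This complex is $\Z_2$-graded and functorial in the pair $(L,M)$. If $U$ is the enveloping algebra of $L$, then $K(L,U)$ is a non-negative complex of free graded right $U$-modules. We put
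$$
K^*(L,M)=\Hom_U(K(L,U),M),
$$
where $M$ is made a right module by the antipode.

Consider a tensor in $K(L,M)$ whose factors lie in $\Lambda^{n_1}L,\dots,\Lambda^{n_j}L$ and $\Lambda^{n_0}L\otimes M$. We say that it has $n_0+\dots+n_j$ {\it letters}. The splitting differential preserves the number of letters, and the internal one lowers it by one. Thus the number of letters defines an increasing filtration of $K(L,M)$, exhaustive and bounded below.

For a graded vector space $X$, regarded as an abelian Lie algebra, let $K_w(X)$ be the summand of $K(X,k)$ with $w$ letters. The quotients of our filtration are the complexes $K_w(L)\otimes M$, in which the bracket of $L$ plays no role.

\begin{lm}\label{ab}
The projection $X\to X^-$ induces a quasi-isomorphism $K_w(X)\to K_w(X^-)$ for every $w$.
\end{lm}

\begin{proof}
Both sides commute with direct limits, so we may assume that $X$ is finite-dimensional. Put $A=\Lambda X^*$ and $B=\Lambda(X^-)^*\subseteq A$. The duals of our complexes are homogeneous parts of normalized bar complexes, and the dual of our map induces the change of rings map
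$$
\Tor^{B^+}(k,B)\longrightarrow\Tor^{A^+}(k,A).
$$
The algebra $A^+=\Lambda(X^+)^*\otimes B^+$ is a free right $B^+$-module, and $A=A^+\otimes_{B^+}B$. Hence this map is bijective.
\end{proof}

The next theorem is the source of all our computations.

\begin{thm}\label{inv}
Let $F\to L$ be a homomorphism from a simplicial graded Lie algebra to an ordinary one. If $F^-\to L^-$ is a weak equivalence, then $K(F,M)\to K(L,M)$ is a quasi-isomorphism for every graded $L$-module $M$.
\end{thm}

\begin{proof}
Filtering by the number of letters, we reduce to the maps $K_w(F)\to K_w(L)$. By Lemma~\ref{ab}, applied to $L$ and to each term of $F$, we may replace these by the maps $K_w(F^-)\to K_w(L^-)$. Each term of the complex $K_w$ is a functor on vector spaces, so it preserves the weak equivalence $F^-\to L^-$. The claim follows from the spectral sequence of a first quadrant double complex.
\end{proof}

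\subsection{Free algebras}
Let $I(F)$ be the augmentation ideal of the enveloping algebra $U(F)$. Denote by $Q(F,M)$ the complex $I(F)\otimes_{U(F)}M\to M$, placed in degrees $1$ and $0$. There are natural chain maps
\begin{equation}\label{maps}
K(F,M)\longrightarrow C(F,M)\longrightarrow Q(F,M).
\end{equation}
The first is the projection to the summand $j=0$. The second is the identity in degree $0$ and is induced by $F\subseteq I(F)$ in degree $1$.

\begin{lm}\label{free}
If $F$ is the free Lie algebra on an odd space $W$, then both maps in~\eqref{maps} are quasi-isomorphisms.
\end{lm}

\begin{proof}
Since $U(F)$ is the tensor algebra on $W$, the right module $I(F)=W\otimes U(F)$ is free. So the second map comes from a comparison of two free resolutions of $k$, and it is a quasi-isomorphism. In particular, the homology of $F$ consists of $k$ in degree $0$ and $W$ in degree $1$. As $W$ is odd, the counit $C(F)^+\to k$ is a quasi-isomorphism.

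Now filter $K(F,M)$ and $C(F,M)$ by the total degree of the letters in the generators $W$. The terms of the differential in which a letter acts on $M$ lower this degree, and all other terms preserve it. We may therefore assume that $M$ is a trivial module. The first map is then $\Omega(C(F)^+,C(F,M))\to\Omega(k,C(F,M))$, and Lemma~\ref{weight} applies with the degree in $W$ as the weight.
\end{proof}

\begin{proof}[Proof of Theorem~A(i)]
Let $P\to T$ be a resolution and put $F=\A(P)$. By adjointness there is a homomorphism $F\to L$ whose odd part is $P\to T$. Theorem~\ref{inv} and Lemma~\ref{free} give quasi-isomorphisms
\begin{equation}\label{zig}
K(L,M)\longleftarrow K(F,M)\longrightarrow Q(F,M),
\end{equation}
natural in $M$.

Take first $M=k$. Then $Q(F,k)$ is the cone of the zero map from the simplicial space $F/[F,F]=P/[P,P,P]$ to the constant space $k$. Its homology in degree $n+1$ is $D_n(T)$.

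Take next $M=U$. Then~\eqref{zig} consists of quasi-isomorphisms between non-negative complexes of free graded right $U$-modules, so these maps are homotopy equivalences. Hence, for an arbitrary graded module $M$, the complex $K^*(L,M)^+$ is equivalent to $\Hom_U(Q(F,U),M)^+$. In simplicial degree $q$, formula~\eqref{der} gives
$$
\Hom_U\big(I(F_q)\otimes_{U(F_q)}U,\,M\big)^+=\Der(F_q,M)^+=\Der(P_q,M^-).
$$
So $K^*(L,M)^+$ is equivalent to the complex
$$
M^+\longrightarrow\Der(P_0,M^-)\longrightarrow\Der(P_1,M^-)\longrightarrow\cdots,
$$
whose cohomology in degree $n+1\ge2$ is $D^n(T,M^-)$.
\end{proof}

\section{A homotopy category of Lie algebras equivalent to that of triple systems}\label{sn4}

In this section we prove Theorem~B. The homology $H_*(L)$ of a simplicial Lie algebra is the homology of $C(L)$. It is invariant under weak equivalences, since each $\Lambda^j$ preserves them.

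\subsection{A Hurewicz lemma}
For a homomorphism $\varphi:F\to L$, let $\pi_*(\varphi)$ and $H_*(\varphi)$ denote the homology of the cones of $F\to L$ and of $C(F)\to C(L)$.

\begin{lm}\label{hur}
Let $\varphi:F\to L$ be a homomorphism of simplicial graded Lie algebras that is a weak equivalence on odd parts. Assume that $\pi_0F$ and $\pi_0L$ are generated by their odd parts. Then $\pi_0(\varphi)=0$ and all the spaces $\pi_i(\varphi)$ are even. If $r\ge0$ and $\pi_i(\varphi)=0$ for $i\le r$, then
$$
H_i(\varphi)=0\ \text{ for } i\le r+1,\qquad H_{r+2}(\varphi)\cong\pi_{r+1}(\varphi).
$$
\end{lm}

\begin{proof}
The first assertion follows directly from the assumptions. Replacing $F$ by a weakly equivalent algebra, we may assume that $\varphi$ is a fibration. Being surjective on $\pi_0$, it is then surjective. Let $N$ be its kernel, so that $\pi_iN=\pi_{i+1}(\varphi)$. Let $J$ be the kernel of $C(F)\to C(L)$, so that $H_i(J)=H_{i+1}(\varphi)$.

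The simplicial space $J_j=\ker(\Lambda^jF\to\Lambda^jL)$ has a finite filtration with quotients $\Lambda^aN\otimes\Lambda^{j-a}L$, where $1\le a\le j$. Since $\pi_qN=0$ for $q<r$, we get $\pi_qJ_j=0$ for $q<r$. Also $J_0=0$ and $J_1=N$. Consequently $H_i(J)=0$ for $i\le r$, and $H_{r+1}(J)$ is the cokernel of the map $\pi_rJ_2\to\pi_rN$ induced by the bracket.

The kernel of the surjection $N\otimes F\to J_2$ is spanned by the tensors $x\otimes x$ with $x\in N$. It is a functor of $N$ that vanishes at $0$, so it has no homotopy below degree $r$. Therefore $\pi_rN\otimes\pi_0F=\pi_r(N\otimes F)$ maps onto $\pi_rJ_2$. Thus $H_{r+1}(J)$ is the space of coinvariants of the $\pi_0F$-module $\pi_rN$.

This module is even, so the odd elements of $\pi_0F$ act on it as zero. They generate $\pi_0F$, so the action is trivial and $H_{r+1}(J)=\pi_rN$.
\end{proof}

\subsection{The derived imbedding}

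\begin{proof}[Proof of Theorem~B]
The functor $L\mapsto L^-$ preserves fibrations and weak equivalences. Hence it induces a functor between the homotopy categories, with a left adjoint that sends a system with resolution $P$ to $\A(P)$. Since $\A(P)^-=P$, the unit of this adjunction is an isomorphism. So the left adjoint is full and faithful, and it remains to find its image.

Let $F=\A(P)$, where $P$ is free in each degree. The algebra $\pi_0F$ is a quotient of $F_0$, so it satisfies~(i). We saw in the proof of Lemma~\ref{free} that $C(F_q)^+\to k$ is a quasi-isomorphism for every $q$. Hence $H_n(F)^+=0$ for $n\ge1$, which gives~(ii).

Conversely, let $L$ satisfy (i) and (ii). Choose a resolution $P\to L^-$ and let $\varphi:F=\A(P)\to L$ be the adjoint map. It satisfies the assumptions of Lemma~\ref{hur}. The space $H_1(L)$ is the abelianization of $\pi_0L$, so it is odd by~(i). Thus the even homology of both $F$ and $L$ reduces to $k$ in degree $0$, and $H_*(\varphi)^+=0$. By Lemma~\ref{hur}, the first non-zero space $\pi_i(\varphi)$ would give a non-zero even class in $H_*(\varphi)$. Hence $\varphi$ is a weak equivalence.
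\end{proof}

For an ordinary system $T$ with resolution $P$ we call $\A(P)$ the {\it derived imbedding} of $T$.

\begin{cor}
The derived imbedding $F$ of $T$ has $\pi_0F=\A(T)$ and $\pi_1F\cong H_3(\A(T))^+$. It is weakly equivalent to $\A(T)$ if and only if $H_n(\A(T))^+=0$ for all $n\ge3$.
\end{cor}

\begin{proof}
A left adjoint commutes with $\pi_0$, so $\pi_0F=\A(T)$. Apply Lemma~\ref{hur} with $r=1$ to $\varphi:F\to\A(T)$. Here $H_n(\varphi)^+=H_n(\A(T))^+$ for $n\ge1$. We obtain $H_2(\A(T))^+=0$, which is Smirnov's condition, and $H_3(\A(T))^+\cong\pi_2(\varphi)=\pi_1F$. The last assertion now follows from Theorem~B.
\end{proof}

In characteristic zero, the Killing form of a non-zero semisimple graded algebra gives a non-zero even class of degree three. So for semisimple $T\ne0$ the derived imbedding differs from $\A(T)$.

\section{Finite-dimensional systems}\label{sn5}

Throughout this section $L$ is a finite-dimensional graded Lie algebra generated by $T=L^-$, and $A=C^*(L)$.

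\subsection{Passage to cochains}
Without a weight grading, the cobar construction need not preserve quasi-isomorphisms. The following condition on a coalgebra $E$ is enough for our purposes:
\begin{equation}\label{good}
\text{every element of $E_1$ is the boundary of a primitive element of $E_2$.}
\end{equation}
It holds for $E=C(L)^+$. Indeed, $L^+=[T,T]$, and for $a,b\in T$ the element $a\wedge b$ is primitive in the quotient coalgebra $C(L)^+$.

For a dg $\Omega E$-module $Y$, let $E\otimes_\tau Y$ be the twisted tensor product defined by the canonical map $\tau:\bar E\to s^{-1}\bar E$. The coaction gives a homotopy equivalence $N\to E\otimes_\tau\Omega(E,N)$; this is the cobar resolution of $N$, see~\cite{HMS}.

\begin{lm}\label{ss}
If $E$ satisfies~\eqref{good} and $Y$ is non-negatively graded, there is a natural first quadrant spectral sequence with second term $H_p(E)\otimes H_q(Y)$ that converges to $H_{p+q}(E\otimes_\tau Y)$. In particular, there is a spectral sequence
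\begin{equation}\label{SS}
H_p(L)^+\otimes D_{q-1}(T)\ \Longrightarrow\ H_{p+q}(L)^-\qquad(p\ge0,\ q\ge1).
\end{equation}
\end{lm}

\begin{proof}
Filter $E\otimes_\tau Y$ by the degree in $E$. The first term is $E\otimes H(Y)$. Its differential is the sum of $d_E\otimes1$ and of terms in which an element $s^{-1}e$, with $e\in E_1$, acts on $H(Y)$. By~\eqref{good}, $s^{-1}e$ is a boundary in $\Omega E$, so these terms vanish. This proves the first statement.

For the second, take $Y=K(L,k)^-=\Omega(C(L)^+,C(L)^-)$. By~\eqref{zig}, $H_0(Y)=0$ and $H_q(Y)=D_{q-1}(T)$ for $q\ge1$.
\end{proof}

Since $H^1(A^+)=0$, the differential of $A^+$ is injective in degree one. Let $R\subseteq A^+$ consist of $k$ in degree $0$, zero in degree $1$, a complement to the coboundaries in degree $2$, and all of $A^+$ in higher degrees. Then $R$ is a graded-commutative dg subalgebra, and $R\to A^+$ is a quasi-isomorphism. In particular, $\Tor$ over $A^+$ may be computed over $R$.

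\begin{proof}[Proof of Theorem~A(ii)]
Put $E=C(L)^+$, $E'=R^*$ and $N=C(L,M^*)$. Then $E\to E'$ is a quasi-isomorphism of coalgebras satisfying~\eqref{good}. We claim that $\psi:\Omega(E,N)\to\Omega(E',N)$ is a quasi-isomorphism. Consider the maps
$$
E\otimes_\tau\Omega(E,N)\longrightarrow E\otimes_\tau\Omega(E',N)\longrightarrow E'\otimes_\tau\Omega(E',N).
$$
Their composite is a quasi-isomorphism, because both ends resolve $N$. The second map is one by Lemma~\ref{ss}. Hence $E\otimes_\tau Y$ is acyclic, where $Y$ is the cone of $\psi$. The lowest non-zero homology group of $Y$ would survive in the spectral sequence of Lemma~\ref{ss}. So $Y$ is acyclic, and the claim is proved.

As $E'_1=0$, the complex $\Omega(E',N)$ is finite-dimensional in each degree. Its dual is therefore the bar complex that computes $\Tor_R(k,C^*(L,M))$. The dual of $\Omega(E,N)=K(L,M^*)$ is $K^*(L,M)$. Thus
$$
H^*(K^*(L,M))\cong\Tor_{A^+}(k,C^*(L,M))
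$$
as $\Z_2$-graded spaces. By part~(i), the even part of this isomorphism gives the formula for $D^n(T,M^-)$, and its odd part for $M=k$ gives the formula for $D_n(T)^*$.
\end{proof}

The proof also shows that each $D_n(T)$ is finite-dimensional.

\subsection{Systems with finite homology}
The proof of Theorem~C uses Poincar\'e duality for $L$. Its last step is modelled on the treatment of Gorenstein fibrations in~\cite{FHT1}.

\begin{proof}[Proof of Theorem~C]
Take $L=\A(T)$ and let $b$ be the dimension of $\bigoplus_nD_n(T)$. Since $R^0=k$ and $R^1=0$, the dg $R$-module $A^-$ has a minimal semifree resolution $Y=R\otimes Y_0$. Minimality means that the differential induced on $k\otimes_RY=Y_0$ is zero. By Theorem~A, $\dim Y_0=b$.

Hence $b=0$ if and only if $H^-=0$. If $b=1$, then $Y$ is a shift of $R$, so $H^-$ is free of rank one over $H^+$. Conversely, a cocycle representing a free generator of $H^-$ defines a quasi-isomorphism from a shift of $R$ to $A^-$, and then $b=1$.

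Assume now that $0<b<\infty$. We must show that $\dim T$ is odd and $b=1$.

For $x\in T$ the operator $\operatorname{ad}x$ interchanges $L^+$ and $L^-$, so its trace is zero. Since $L^+=[T,T]$, the algebra $L$ is unimodular. Put $\ell=\dim L$. Then the differential $A^{\ell-1}\to A^\ell$ is zero and $H_\ell(L)\ne0$.

Let $p$ and $q$ be the largest integers with $H_p(L)^+\neq0$ and $D_{q-1}(T)\ne0$. The term of~\eqref{SS} in position $(p,q)$ survives, so $p+q\le\ell$. As $q\ge1$, we have $p<\ell$. Thus the line $\Lambda^\ell L$ is odd, which means that $\dim T$ is odd.

It follows that multiplication, followed by the projection to $A^\ell$, is a perfect pairing between $A^+$ and $A^-$. It identifies the dg $A^+$-module $A^-$ with a shift of $(A^+)^*$. So $Y$ is quasi-isomorphic to a shift of the $R$-module $R^*$. Since $\Hom_R(-,R^*)=\Hom_k(-,k)$, the space $\Ext_R(k,Y)$ has total dimension one.

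We compute this space in another way. Let $R\to I$ be a homotopically injective resolution of the dg module $R$. The module $Y$ is built from finitely many shifts of $R$ by taking cones. Therefore $I\otimes_RY$ is a homotopically injective resolution of $Y$, and
$$
\Hom_R(k,I\otimes_RY)=\Hom_R(k,I)\otimes_RY=\Hom_R(k,I)\otimes_kY_0.
$$
The last equality holds because $R$ is graded-commutative and so acts on $\Hom_R(k,I)$ through $k$. Taking cohomology, we get $1=b\cdot\dim\Ext_R(k,R)$. Hence $b=1$.
\end{proof}

\begin{cor}
If $T$ is finite-dimensional and $\dim T/[T,T,T]\ge2$, then $D_n(T)\ne0$ for infinitely many $n$. This applies to every nilpotent system of finite dimension at least two.
\end{cor}

\begin{proof}
The first statement follows from Theorem~C, since $D_0(T)=T/[T,T,T]$. A nilpotent system is generated by any complement of $[T,T,T]$, and a system with one generator has dimension at most one.
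\end{proof}

\section{Semisimple systems and symmetric spaces}\label{sn6}

We conclude by evaluating the formula of Theorem~A for semisimple systems.

\subsection{Exterior algebras}
Let $X$ be a space with a basis of cohomological degrees $m_1,\dots,m_r$, where the $m_i$ are odd positive integers. Grade $\Lambda=\Lambda X$ also by word length, and let $\Lambda^{\rm ev}$ and $\Lambda^{\rm odd}$ be the sums of the components of even and of odd length. The first half of the next proof is a standard argument on Veronese modules; compare~\cite[Chapter~3]{PP}.

\begin{lm}\label{ver}
The series $\sum_n\dim\Tor^{n+1}_{\Lambda^{\rm ev}}(k,\Lambda^{\rm odd})\,t^{\,n+1/2}$ equals the right-hand side of~\eqref{tan}.
\end{lm}

\begin{proof}
Call a length-graded $\Lambda$-module $N$ {\it $i$-linear} if the $j$-th term of its minimal free resolution is generated in length $i+j$ for all $j$. The module $k$ is $0$-linear, because $\Lambda$ is a Koszul algebra. If $N$ is $i$-linear, then its first syzygy $N'$ is $(i+1)$-linear. So is its truncation $N_{>i}$, by the long exact sequence of $0\to N_{>i}\to N\to N_i\to0$.

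For an $i$-linear $N$ put $N^{\circ}=\bigoplus_{s\ge0}N_{i+2s}$. The map $\Lambda^{\rm ev}\otimes N_i\to N^\circ$ is surjective. Its kernel is $(N'_{>i+1})^\circ$, and $N'_{>i+1}$ is $(i+2)$-linear. By induction, the $j$-th term of the minimal $\Lambda^{\rm ev}$-resolution of $N^\circ$ is generated in length $i+2j$. For $N=\Lambda_{>0}$ we conclude that the $j$-th term of the minimal resolution of $\Lambda^{\rm odd}$ is generated in length $2j+1$.

Let $h_j(t)$ count the generators of this term by cohomological degree. Let $e_i$ be the elementary symmetric polynomials in $t^{m_1},\dots,t^{m_r}$, and let $z$ record the length. Exactness of the resolution gives
$$
\sum_{j\ge0}(-1)^jh_j(t)\,z^{2j+1}=\frac{e_1z+e_3z^3+\cdots}{1+e_2z^2+e_4z^4+\cdots}.
$$
A generator of degree $d$ in the $j$-th term has total degree $d-j$ in $\Tor$. So the series we want is $\sum_jh_j(t)\,t^{-j-1/2}$. Substitute $z=\sqrt{-1}\,t^{-1/2}$ and divide by $\sqrt{-1}$. The left-hand side becomes this series, and the right-hand side becomes the right-hand side of~\eqref{tan} by the addition formula for the tangent.
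\end{proof}

\subsection{The semisimple case}
Now let $k$ have characteristic zero. We use the following classical facts. If $T$ is finite-dimensional and semisimple, then so is $L=\A(T)$; see~\cite{Li}. The invariant cochains form a subalgebra of $A=C^*(L)$ with zero differential, which maps isomorphically onto $H^*(L)$. It is the exterior algebra on the space $X$ of primitive elements, and these have odd cohomological degrees~\cite{K}. The space $X=X^+\oplus X^-$ is $\Z_2$-graded, with $\dim X=\rank L$ and $\dim X^+=\rank L^+$; see~\cite[Chapter~X]{GHV}. Finally, $H^*(L,M)=0$ for every finite-dimensional module $M$ without non-zero invariants.

\begin{proof}[Proof of Theorem~D]
(i) Put $\Lambda=\Lambda X^-$. The inclusion $\Lambda X\to A$ gives compatible quasi-isomorphisms
$$
\Lambda X^+\otimes\Lambda^{\rm ev}\to A^+,\qquad\Lambda X^+\otimes\Lambda^{\rm odd}\to A^-.
$$
By flat change of rings, $\Tor_{A^+}(k,A^-)\cong\Tor_{\Lambda^{\rm ev}}(k,\Lambda^{\rm odd})$. Now apply Theorem~A and Lemma~\ref{ver}.

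(ii) By Lemma~\ref{mod}, $V=M^-$ for a finite-dimensional graded module $M$. We have $M=M^L\oplus LM$, and $C^*(L,LM)$ is acyclic. Hence $C^*(L,M)^+$ is quasi-isomorphic to
$$
\big(A^+\otimes(M^L)^+\big)\oplus\big(A^-\otimes(M^L)^-\big).
$$
The first summand contributes to $\Tor$ only in degree zero. By Theorem~A, $D^n(T,V)\cong\Hom(D_n(T),(M^L)^-)$ for $n\ge1$.

Clearly $(M^L)^-\subseteq V^T$. If $v\in V^T$, then $T(Tv)=0$, so $kv+Tv$ is a submodule with trivial composition factors. It is trivial because $L$ is semisimple. Thus $(M^L)^-=V^T$. The last assertion of~(ii) follows from~(i), since the right-hand side of~\eqref{tan} is zero only for $r=0$.

(iii) The inclusion of $A$ in the de Rham algebra of $G$, as the left invariant forms, is a $\sigma$-equivariant quasi-isomorphism. The de Rham algebra is joined to the algebra $S^*(G)$ of real singular cochains by a natural chain of quasi-isomorphisms of dg algebras~\cite[\S\S10--11]{FHT2}. Passing to $\sigma$-invariants is exact, and $S^*(G/\langle\sigma\rangle)\to S^*(G)^\sigma$ is a quasi-isomorphism. Therefore
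$$
\Tor_{A^+}(\RR,A)\cong\Tor_{S^*(G/\langle\sigma\rangle)}(\RR,S^*(G)).
$$
In degree $n+1>0$ the left-hand side is $D_n(T)^*$. The orbit space is a finite complex, and it is simply connected because $G$ is simply connected and $\sigma$ has a fixed point~\cite{A}. By the Eilenberg--Moore theorem~\cite[\S7]{FHT2}, the right-hand side is the cohomology of the homotopy fibre.
\end{proof}

\begin{cor}
Under the assumptions of Theorem~D, the homology of $T$ is zero if $r=0$, and is one-dimensional and lies in degree $m_1-1$ if $r=1$. If $r=2$, then
$$
\sum_n\dim D_n(T)\,t^n=\frac{t^{m_1-1}+t^{m_2-1}}{1-t^{m_1+m_2-1}}.
$$
If $r\ge3$, then $\limsup_n(\dim D_n(T))^{1/n}>1$.
\end{cor}

\begin{proof}
The first three cases are read off from~\eqref{tan}. At $t=1$ the sum of the arctangents is $r\pi/4$. So for $r\ge3$ it takes the value $\pi/2$ at some $t\in(0,1)$, and the series has a pole there.
\end{proof}

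\begin{rem}
A compact symmetric space of semisimple type has $r=0$ exactly when its Euler characteristic is non-zero. This covers, for instance, the even-dimensional spheres and the Hermitian symmetric spaces. For $S^{2n+1}$ the only homology is one-dimensional and lies in degree $2n$. For $E_6/F_4$ we have $(m_1,m_2)=(9,17)$, and the Poincar\'e series is $(t^8+t^{16})/(1-t^{25})$. For $SU(n)/SO(n)$ the $m_i$ are the numbers $2d-1$ with $d$ odd and $3\le d\le n$, so the growth is exponential for $n\ge7$.
\end{rem}

\begin{rem}\label{other}
If $T$ is finite-dimensional with zero product, we may take $L=T$ in Theorem~A. Then~\eqref{tan} holds over any field, with $r=\dim T$ and all $m_i=1$. In characteristic zero this special case also follows from~\cite{DMR}.

For $\dim T=2$ and trivial coefficients we obtain $\dim D^n(T,k)=2$ for all $n$. On the other hand, Harris's groups vanish above degree $\dim\A(T)=3$. Yamaguti's complex has zero differential in this example, and its five-linear term, which corresponds to $D^2$, has dimension $8$. So both theories differ from Quillen's in higher degrees.
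\end{rem}

\begin{thebibliography}{FHT2}

\bibitem[A]{A} M.\,A.\,Armstrong, {\it The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.

\bibitem[D]{D} A.\,Dold, {\it Homology of symmetric products and other functors of complexes}, Ann. of Math. {\bf 68} (1958), 54--80.

\bibitem[DMR]{DMR} V.\,Dotsenko, M.\,Markl and E.\,Remm, {\it Veronese powers of operads and pure homotopy algebras}, Eur. J. Math. {\bf 6} (2020); arXiv:1706.04893.

\bibitem[FHT1]{FHT1} Y.\,F\'elix, S.\,Halperin and J.-C.\,Thomas, {\it Gorenstein spaces}, Adv. Math. {\bf 71} (1988), 92--112.

\bibitem[FHT2]{FHT2} Y.\,F\'elix, S.\,Halperin and J.-C.\,Thomas, {\it Rational Homotopy Theory}, Springer, 2001.

\bibitem[GHV]{GHV} W.\,Greub, S.\,Halperin and R.\,Vanstone, {\it Connections, Curvature, and Cohomology}, Vol.~III, Academic Press, 1976.

\bibitem[H]{H} B.\,Harris, {\it Cohomology of Lie triple systems and Lie algebras with involution}, Trans. Amer. Math. Soc. {\bf 98} (1961), 148--162.

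\bibitem[HP]{HP} T.\,L.\,Hodge and B.\,J.\,Parshall, {\it On the representation theory of Lie triple systems}, Trans. Amer. Math. Soc. {\bf 354} (2002), 4359--4391.

\bibitem[HMS]{HMS} D.\,Husemoller, J.\,C.\,Moore and J.\,Stasheff, {\it Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra {\bf 5} (1974), 113--185.

\bibitem[J]{J} N.\,Jacobson, {\it General representation theory of Jordan algebras}, Trans. Amer. Math. Soc. {\bf 70} (1951), 509--530.

\bibitem[K]{K} J.-L.\,Koszul, {\it Homologie et cohomologie des alg\`ebres de Lie}, Bull. Soc. Math. France {\bf 78} (1950), 65--127.

\bibitem[Li]{Li} W.\,G.\,Lister, {\it A structure theory of Lie triple systems}, Trans. Amer. Math. Soc. {\bf 72} (1952), 217--242.

\bibitem[Lo]{Lo} O.\,Loos, {\it Symmetric Spaces I}, Benjamin, 1969.

\bibitem[M]{M} J.\,Mill\`es, {\it Andr\'e--Quillen cohomology of algebras over an operad}, Adv. Math. {\bf 226} (2011); arXiv:0806.4405.

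\bibitem[PP]{PP} A.\,Polishchuk and L.\,Positselski, {\it Quadratic Algebras}, Amer. Math. Soc., 2005.

\bibitem[Q]{Q} D.\,Quillen, {\it Homotopical Algebra}, Lecture Notes in Math. {\bf 43}, Springer, 1967.

\bibitem[S]{S} O.\,N.\,Smirnov, {\it Imbedding of Lie triple systems into Lie algebras}, arXiv:0906.1170.

\bibitem[XST]{XST} H.\,Xia, Y.\,Sheng and R.\,Tang, {\it Cohomology and homotopy of Lie triple systems}, arXiv:2312.10862.

\bibitem[Y]{Y} K.\,Yamaguti, {\it On the cohomology space of Lie triple system}, Kumamoto J. Sci. Ser. A {\bf 5} (1960), 44--52.

\end{thebibliography}
\end{document}
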